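\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\ddbo}{i\partial_0\bar{\partial}_0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Asymptotically conical Calabi-Yau metrics]{Asymptotically conical Calabi-Yau metrics:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Conlon-Hein theorem on asymptotically conical Calabi-Yau metrics. Existence rests on an explicit global subsolution, which reduces the weighted $C^0$ estimate and the invertibility of the Laplacian to the maximum principle. Uniqueness follows from two applications of Stokes' theorem to the difference of the K\"ahler forms, without a potential. The argument also removes the exceptional rates in $[-2,0)$ from the existence statement, and all derivative bounds from the uniqueness statement.
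\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Complete Ricci-flat K\"ahler metrics that are asymptotically conical (AC) were constructed by PDE methods by Tian-Yau \cite{TY}, Joyce \cite{Joyce}, van Coevering \cite{vC1,vC2} and Goto \cite{Goto}. Conlon and Hein \cite[Theorems 2.4 and 3.1]{CH} proved existence and uniqueness under an arbitrarily slow polynomial rate of convergence to the cone.

Their existence proof uses the Fredholm theory of the Laplacian on weighted spaces, a global Sobolev inequality, and weighted Moser iteration. Their uniqueness proof starts from a lemma of Cheeger-Tian \cite[Lemma 7.27]{CT} about harmonic $1$-forms on cones and transfers it to the manifold. From this they deduce a weighted $\ddb$-lemma and the pluriharmonicity of subquadratic harmonic functions. They then improve the decay of a potential until the maximum principle applies.

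The later work known to us aims at greater generality. The existence proof has been adapted to orbifolds \cite{Faulk} and to degenerating classes \cite{CGT}. Chiu \cite{Chiu} extended the results on harmonic forms to all Ricci-flat manifolds of maximal volume growth, combining the Cheeger-Tian lemma with Cheeger-Colding theory. Liu \cite{Liu} recently constructed metrics with prescribed, possibly singular, Gromov-Hausdorff tangent cones by a much longer argument on projective compactifications. Yao \cite{Yao} studies uniqueness for scalar-flat K\"ahler metrics. Our purpose is to prove the original theorem with fewer tools.

\subsection{Results}
The notation is explained in Section \ref{s:prelim}. In particular, $T=O(r^\gamma)$ includes bounds on all derivatives, whereas $|T|=O(r^\gamma)$ is only a pointwise bound.

\begin{theorem}[Existence]\label{t:A}
Let $M$ be a complex manifold of dimension $n>2$ with a nowhere vanishing holomorphic volume form $\Omega$. Suppose that the end of $M$ is identified with that of a Calabi-Yau cone $(C,g_0,J_0,\Omega_0)$ so that $\Omega-\Omega_0=O(r^\lambda)$, $\lambda<0$. Let $\mathfrak{k}\in H^2(M)$ contain a K\"ahler form $\omega$ such that $\omega-\xi$ is exact on the end, for some real $(1,1)$-form $\xi=O(r^\mu)$, $\mu<0$. Put $\nu=\max\{\lambda,\mu\}$.

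Then for every $c>0$ there is exactly one Ricci-flat K\"ahler form $\omega_c\in\mathfrak{k}$ such that $|\omega_c-c\omega_0|=O(r^{-\delta})$ for some $\delta>0$. It satisfies $\omega_c^n=c^ni^{n^2}\Omega\wedge\bar\Omega$ and, for some $\epsilon>0$,
\begin{equation}\label{e:rates}
\omega_c-c\omega_0=
\begin{cases}
O(r^\nu)&\text{if }\nu>-2n,\\
O(r^{-2n+\delta})\text{ for all }\delta>0&\text{if }\nu=-2n,\\
\mathrm{const}\cdot\ddb r^{2-2n}+O(r^{\max\{\nu,\,-2n-1-\epsilon\}})&\text{if }\nu<-2n.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness]\label{t:B}
Let $(M,J)$ be a complex manifold of dimension $n\geq2$ whose end is identified with that of a K\"ahler cone $(C,g_0,J_0)$ with $\Ric(g_0)\geq0$. Let $\omega$ be a K\"ahler form on $M$ with $|\omega-\omega_0|+|J-J_0|\to0$ at infinity. If $\omega+\eta$ is a K\"ahler form such that $\eta$ is exact, $(\omega+\eta)^n=\omega^n$, and $|\eta|=O(r^{-\epsilon})$ for some $\epsilon>0$, then $\eta=0$.
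\end{theorem}

Theorem \ref{t:A} recovers \cite[Theorem 2.4]{CH}. That result excludes $\nu=-2n$, $\nu=-2$, and the values for which $\nu+2\in(1,2)$ is the growth rate of a pluriharmonic function on $C$. Theorem \ref{t:B} contains \cite[Theorem 3.1]{CH}, because the cone of an AC metric with $\Ric\geq0$ has $\Ric\geq0$ and the case $n=1$ is trivial.

\begin{remark}
For $\nu<-2n$, the remainder is printed in \cite[Theorem 2.4]{CH} as $O(r^{-2n-1-\epsilon})$. This agrees with \eqref{e:rates} if $\nu<-2n-1$. For $-2n-1\leq\nu<-2n$ it must be corrected as in \eqref{e:rates}. Indeed, identify the end of $\C^n$ with itself by $z\mapsto(1+|z|^\nu)z$. Then $\Omega-\Omega_0=O(r^\nu)$, and the flat metric differs from $\omega_0$ by a term of order exactly $r^\nu$.
\end{remark}

\noindent{\bf The idea for existence.} If the background metric is a subsolution, then the potential lies between $0$ and a superharmonic function. This is familiar from the Dirichlet problem \cite{CKNS,Guan}. The obstacle here is that $M$ may contain compact subvarieties, along which no function is strictly plurisubharmonic. We observe that making \emph{one} eigenvalue of the metric large is enough, and that the derivatives of a single holomorphic function achieve this (Lemma \ref{l:inner}). The subsolution replaces the Sobolev inequality, the Moser iteration and the Fredholm theory. We keep the classical second and higher order estimates, and the finite iteration of \cite[Lemma 2.12]{CH} for slowly decaying data.\medskip

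\noindent{\bf The idea for uniqueness.} The equation forces $\tr_\omega\eta\geq0$, and $2\tr_\omega\eta$ is asymptotic to $|\eta|^2$. We show that the integral $E(R)$ of this function up to radius $R$ satisfies $RE'\geq(2n-o(1))E$. Unless $\eta=0$, this is incompatible with polynomial decay. No elliptic equation is solved on $M$.

\subsection{Preliminaries}\label{s:prelim}

\subsubsection{Cones and ends}
A K\"ahler cone is a manifold $C=\R^+\times L$, with $L$ closed and connected, carrying a metric $g_0=dr^2+r^2g_L$ and a parallel orthogonal complex structure $J_0$. Its K\"ahler form is $\omega_0=\frac12\ddbo r^2$. It is Calabi-Yau if it has a holomorphic volume form with $\omega_0^n=i^{n^2}\Omega_0\wedge\bar\Omega_0$. The condition $\Ric(g_0)\geq0$ means $\Ric(g_L)\geq(2n-2)g_L$.

The manifold $M$ is connected. A fixed diffeomorphism, omitted from the notation, identifies the complement of a compact subset of $M$ with a region $\{r>R_0\}\subset C$. For $R>R_0$, the set $M_R=M\setminus\{r>R\}$ is compact with boundary $\Sigma_R=\{r=R\}$. ``On the end'' means for all large $r$. We fix a smooth function $\rho\geq1$ on $M$ equal to $r$ on the end.

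We write $T=O(r^\gamma)$ if $r^{k-\gamma}|\nabla_0^kT|_{g_0}$ is bounded on the end for every $k\geq 0$. A K\"ahler form defined at least on the end is \emph{AC} if $J-J_0$ and $\omega-\omega_0$ are $O(r^{-\epsilon})$ for some $\epsilon>0$. For an AC metric $g$ on $M$ and small fixed $s$, the \emph{rescaled balls} $(B(x,s\rho(x)),\rho(x)^{-2}g)$ have uniformly bounded geometry. The norm of $u$ in $C^{k,\alpha}_\gamma$, $0<\alpha<1$, is the supremum over $x$ of $\rho(x)^{-\gamma}$ times its $C^{k,\alpha}$ norm on the rescaled ball at $x$.

\subsubsection{Two inequalities}
Put $\omega[\phi]=\omega+\ddb\phi$ and $\Delta_\omega\phi=\tr_\omega\ddb\phi$, and let $\Delta_0$ be the corresponding operator on the cone. Diagonalizing a real $(1,1)$-form $\eta$ gives
\begin{align}
\log\frac{(\omega+\eta)^n}{\omega^n}&\leq\tr_\omega\eta&&\text{if }\omega+\eta>0,\text{ with equality only where }\eta=0,\label{e:amgm}\\
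\frac{(\omega+\eta)^n}{\omega^n}&\geq1+\tr_\omega\eta&&\text{if }\eta\geq0.\label{e:pos}
\end{align}

\subsubsection{Quoted results}
We use textbook facts freely: linear elliptic theory on compact domains and closed manifolds, the Lichnerowicz-Obata theorem, and the rigidity case of Bishop-Gromov. Beyond these we need four classical results. A complex manifold is \emph{$1$-convex} if it has a smooth exhaustion function that is strictly plurisubharmonic off a compact set.\smallskip

(Q1) A $1$-convex manifold is holomorphically convex \cite{Grauert,Nar}. If it is noncompact, it therefore has a nonconstant holomorphic function.\smallskip

(Q2) A $1$-convex K\"ahler manifold has $H^q(M,K_M)=0$ for all $q\geq1$ \cite[\S2.4]{GR}.\smallskip

(Q3) If $H^q(M,K_M)$ and $H^{q+1}(M,K_M)$ are finite-dimensional, then $H^{n-q}_c(M,\mathcal{O})$ is dual to $H^q(M,K_M)$ \cite{Serre}.\smallskip

(Q4) Let $\omega,\omega'$ be K\"ahler forms with $\omega'^n=e^F\omega^n$. The Aubin-Yau inequality states that
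$$\Delta_{\omega'}\log\tr_\omega\omega'\geq-\Lambda\tr_{\omega'}\omega,$$
where $\Lambda$ depends only on $n$ and on bounds for $\Delta_\omega F$ and the curvature of $\omega$. If $\omega'$ is uniformly equivalent to $\omega$ on a ball, then the Evans-Krylov and Schauder estimates bound every derivative of $\omega'$ on the half ball, in terms of the equivalence constant, the geometry of $\omega$ on the ball, and the derivatives of $F$. See \cite{Yau}, \cite[Chapter 2]{Siu}, \cite{Wang}.

\section{Existence by means of a subsolution}

\subsection{Overview}
The analytic statement behind Theorem \ref{t:A} holds for any K\"ahler cone of dimension $n\geq2$.

\begin{theorem}\label{t:MA}
Let $\omega$ be a K\"ahler form and $V$ a smooth positive volume form on $M$. Let $\psi$ be a smooth function on the end such that $\omega[\psi]$ is {\rm AC} and $\log(V/\omega[\psi]^n)=O(r^{-\beta})$, where $2<\beta<2n$. Then there is $\phi\in C^\infty(M)$ with
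$$\omega[\phi]>0,\qquad\omega[\phi]^n=V,\qquad\phi-\psi=O(r^{2-\beta}).$$
\end{theorem}

The main step is to solve the corresponding inequality.

\begin{prop}\label{p:sub}
Theorem \ref{t:MA} holds with $\omega[\phi]^n\geq V$ in place of $\omega[\phi]^n=V$.
\end{prop}

We prove the proposition in Section \ref{s:sub} and the theorem in Section \ref{s:cont}. Sections \ref{s:cone}--\ref{s:CY} deduce Theorem \ref{t:A}.

\subsection{Construction of the subsolution}\label{s:sub}
We treat the compact part and the end separately.

\begin{lemma}\label{l:inner}
Let $(M,\omega)$ be a connected K\"ahler manifold with a nonconstant holomorphic function $F$. For every compact $K\subset M$ and every volume form $V$, there is $\phi\in C^\infty(M)$ with $\omega[\phi]>0$ on $M$ and $\omega[\phi]^n\geq V$ on $K$.
\end{lemma}

\begin{proof}
Choose finitely many holomorphic charts, each with a compactly supported smooth function $\chi\geq0$, so that the sets $\{\chi>0\}$ cover $K$. Consider the pairs $(\chi,w)$, where $w$ is a partial derivative of $F$ of positive order in the chart of $\chi$. List them as a sequence $(\chi_j,w_j)_{j\geq1}$ in which each pair occurs infinitely often. If $x\in K$ and $dF(x)=0$, then $F-F(x)$ vanishes at $x$ to a finite order $k\geq2$. A suitable derivative of order $k-1$ gives a pair with
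\begin{equation}\label{e:pair}
\chi(x)>0,\qquad w(x)=0,\qquad dw(x)\neq0.
\end{equation}

For $0<\delta_j\leq1/j$, the function $p_j=\delta_j(|w_j|^2+\delta_j^4)^{1/2}$ is plurisubharmonic, and
\begin{equation}\label{e:spike}
\ddb p_j=\frac{i\,dw_j\wedge d\bar w_j}{2\delta_j}\quad\text{at the zeros of }w_j.
\end{equation}
Its $C^1$ norm on the support of $\chi_j$ tends to zero with $\delta_j$. We can therefore fix $\delta_j$ so that $\ddb(\chi_jp_j)\geq\chi_j\ddb p_j-2^{-j-1}\omega$. Then $\phi_N=N|F|^2+\sum_{j\leq N}\chi_jp_j$ satisfies
$$\omega[\phi_N]\geq\tfrac12\omega+\theta_N,\qquad\theta_N:=N\,i\,dF\wedge d\bar F+\sum_{j\leq N}\chi_j\,\ddb p_j\geq0.$$
The continuous functions $\tr_\omega\theta_N$ increase to $+\infty$ at every $x\in K$. This is clear if $dF(x)\neq0$, and follows from \eqref{e:pair} and \eqref{e:spike} otherwise. By Dini's theorem the divergence is uniform on $K$. By \eqref{e:pos}, we can take $\phi=\phi_N$ with $N$ large.
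\end{proof}

\begin{lemma}\label{l:outer}
In the setting of Theorem \ref{t:MA}, there is a radius $R$ with the following property. For every $A>0$ there is a function $b(r)=O(r^{2-\beta})$ with $b(2R)-b(R)\geq A$ such that $\omega[\psi+b]>0$ and $\omega[\psi+b]^n\geq V$ on $\{r\geq R\}$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ and $S\geq2$, let $b=-\frac{\epsilon}{\beta-2}S^\beta(S+r)^{2-\beta}$, and put
$$q=\frac{b'}{r}=\epsilon\,\frac Sr\Big(1+\frac rS\Big)^{1-\beta},\qquad p=-\frac{rb''}{b'}=\frac{(\beta-1)r}{S+r}\in(0,\beta-1).$$
Then $\ddb b=qB$, where $B=\frac12\ddb r^2-(1+p)\,i\p r\wedge\bar\p r$. The eigenvalues of $B$ with respect to $\omega[\psi]$ are $1,\dots,1,\frac{1-p}2$, up to errors that tend to zero as $r\to\infty$, uniformly in $\epsilon$ and $S$. These numbers add up to more than $2a:=n-\frac\beta2>0$. We can thus fix $R\geq2$, independent of $\epsilon$ and $S$, such that the following hold on $\{r\geq R\}$: the form $\omega[\psi]$ is positive, $B$ is uniformly bounded with trace at least $a$, and $B>0$ wherever $p\leq\frac12$.

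Where $p\geq\frac12$ we have $S/r\leq4n$, hence $q\leq4n\epsilon$. Use Taylor's formula at these points and \eqref{e:pos} at the others. For a small fixed $\epsilon$ and all $S$, we obtain
$$\omega[\psi+b]>0,\qquad\omega[\psi+b]^n\geq\big(1+\tfrac a2q\big)\,\omega[\psi]^n\qquad\text{on }\{r\geq R\}.$$
Finally, $r^\beta q=\epsilon S\big(\frac{Sr}{S+r}\big)^{\beta-1}\geq\epsilon S$. Since $V\leq(1+C_0r^{-\beta})\,\omega[\psi]^n$ for some constant $C_0$, and $b'=rq$, both requirements hold once $S$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sub}]
The function $r^2$ is strictly plurisubharmonic on the end, so (Q1) applies. Take $R$ from Lemma \ref{l:outer}, and then $\phi_1$ from Lemma \ref{l:inner} with $K=M_{2R}$. Let $\phi_2=\psi+b$. By taking $A$ large and adding a constant to $\phi_1$, we arrange that $\phi_2-\phi_1<-1$ on $\Sigma_R$ and $\phi_2-\phi_1>1$ on $\Sigma_{2R}$.

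Now take the usual regularized maximum. Let $m$ be smooth and convex with $m(t)=\max\{t,0\}$ for $|t|\geq1$. The function $\phi=\phi_1+m(\phi_2-\phi_1)$ on $\{R\leq r\leq2R\}$ extends smoothly by $\phi_1$ inside and by $\phi_2$ outside. On the annulus,
$$\omega[\phi]\geq(1-m')\,\omega[\phi_1]+m'\,\omega[\phi_2],\qquad0\leq m'\leq1.$$
Hence $\omega[\phi]>0$, and $\omega[\phi]^n\geq V$ by the concavity of $\log\det$.
\end{proof}

\begin{remark}
Concentrating positivity along analytic sets, as the $p_j$ do, is in the spirit of Demailly-P\u{a}un \cite{DP}. For $r\ll S$, the function $b$ plays the role of the large multiple of $r^{2\alpha}$ in the proof of \cite[Theorem 2.4]{CH}.
\end{remark}

\subsection{From the subsolution to a solution}\label{s:cont}
Proposition \ref{p:sub} also provides all the linear theory that we need on $M$.

\begin{lemma}\label{l:linear}
Let $\omega$ be an {\rm AC} K\"ahler form on $M$ and let $2<\beta<2n$. There is a function $W\geq0$ with $W=O(r^{2-\beta})$ and $\Delta_\omega W\leq-\rho^{-\beta}$. Moreover, $\Delta_\omega:C^{2,\alpha}_{2-\beta}\to C^{0,\alpha}_{-\beta}$ is an isomorphism.
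\end{lemma}

\begin{proof}
Apply Proposition \ref{p:sub} with $\psi=0$ and $V=\exp(\rho^{-\beta})\,\omega^n$, and put $W=-\phi$. Then $\Delta_\omega W\leq-\rho^{-\beta}$ by \eqref{e:amgm}. The maximum principle shows that $W\geq0$ and that $\Delta_\omega$ is injective. If $h\in C^{0,\alpha}_{-\beta}$ and $|h|\leq\rho^{-\beta}$, then the solution of $\Delta_\omega v_R=h$ on $M_R$ with zero boundary values satisfies $|v_R|\leq W$. By the Schauder estimates on rescaled balls, the $v_R$ subconverge to a solution in $C^{2,\alpha}_{2-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:MA}]
Replace $\omega$ by the form from Proposition \ref{p:sub}. Then $\omega$ is AC and $V=e^f\omega^n$, with $f=O(r^{-\beta})$ and $-C_0\rho^{-\beta}\leq f\leq0$. Let $I$ be the set of $t\in[0,1]$ for which
$$\omega[u]^n=e^{tf}\omega^n,\qquad\omega[u]>0,$$
has a solution $u\in C^{2,\alpha}_{2-\beta}$. Clearly $0\in I$. Solutions are smooth by elliptic regularity, and we estimate them independently of $t$.

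(1) The equation reads $\mathcal{L}u=tf$, where $\mathcal{L}=\int_0^1\Delta_{\omega[su]}\,ds$ is elliptic. Thus $\mathcal{L}u\leq0$. On the other hand, \eqref{e:amgm} gives $\Delta_\omega u\geq tf\geq C_0\Delta_\omega W$. Since $u$ and $W$ tend to zero at infinity, the maximum principle yields
\begin{equation}\label{e:C0}
0\leq u\leq C_0W.
\end{equation}

(2) By (Q4), the function $G=\log\tr_\omega\omega[u]-(\Lambda+1)u$ satisfies
$$\Delta_{\omega[u]}G\geq\tr_{\omega[u]}\omega-n(\Lambda+1),$$
and $G\to\log n$ at infinity. So either $G\leq\log n$, or $G$ attains its maximum at a point where $\tr_{\omega[u]}\omega\leq n(\Lambda+1)$. Since $\tr_\omega\omega[u]\leq e^{tf}(\tr_{\omega[u]}\omega)^{n-1}$ and \eqref{e:C0} holds, $G$ is uniformly bounded above in both cases. By \eqref{e:C0} and the equation, $\omega[u]$ is uniformly equivalent to $\omega$.

(3) By (Q4) again, all derivatives of $\omega[u]$ are uniformly bounded on the rescaled balls. The Schauder estimates for $\mathcal{L}u=tf$ on these balls turn \eqref{e:C0} into $|\nabla^ku|\leq C_k\rho^{2-\beta-k}$ for all $k$.

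Hence $I$ is closed. These bounds also show that each $\omega[u]$ is AC, so $I$ is open by Lemma \ref{l:linear} and the implicit function theorem. Thus $1\in I$.
\end{proof}

\subsection{The Laplacian of the cone}\label{s:cone}
For rates outside $(-2n,-2)$ we use the standard separation of variables for functions. Let $\mathcal{H}_\gamma$ be the space of harmonic functions on $C$ that are homogeneous of degree $\gamma$. Let $(e_j)$ be an orthonormal eigenbasis for the Laplacian of $L$, with eigenvalues $0=\ell_0<\ell_1\leq\cdots$. Denote by $\gamma_j^+\geq0$ and $\gamma_j^-=2-2n-\gamma_j^+$ the roots of $\gamma(\gamma+2n-2)=\ell_j$. With $D=r\p_r$,
\begin{equation}\label{e:ode}
2r^2\Delta_0\big(a(r)e_j\big)=\big((D-\gamma_j^+)(D-\gamma_j^-)a\big)\,e_j.
\end{equation}
So $\mathcal{H}_\gamma$ is spanned by those $r^\gamma e_j$ for which $\gamma\in\{\gamma_j^+,\gamma_j^-\}$.

\begin{lemma}\label{l:cone}
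Let $\gamma\in\R$, and let $(h_k)$ be a basis, possibly empty, of $\mathcal{H}_\gamma$.

{\rm (i)} If $f=O(r^{\gamma-2})$, then $\Delta_0u=f$ has a solution on the end of the form
$$u=\sum A_k(r)h_k+O(r^\gamma),\qquad A_k'=O(r^{-1}).$$

{\rm (ii)} If $\Delta_0h=0$ on the end and $h=O(r^{\gamma'})$, then $h$ is $O(r^\gamma)$ plus a finite sum of elements of the spaces $\mathcal{H}_\kappa$ with $\gamma<\kappa\leq\gamma'$.
\end{lemma}

\begin{proof}
By scaling we may work on $\{r\geq1\}$.

(i) Write $2r^2f=\sum f_j(r)e_j$. Integration by parts on $L$ gives $|D^kf_j|\leq C_{k,N}(1+\ell_j)^{-N}r^\gamma$ for all $k,N$. The equation $(D-\kappa)a=y$ has the solution $a=r^\kappa\int_{r_*}^rs^{-\kappa-1}y(s)\,ds$, where we take $r_*=1$ if $\kappa\leq\gamma$ and $r_*=\infty$ otherwise. If $\kappa\neq\gamma$, then
$$\sup r^{-\gamma}|a|\leq|\gamma-\kappa|^{-1}\sup r^{-\gamma}|y|.$$
If $\kappa=\gamma$, then $a=A(r)r^\gamma$ with $DA=r^{-\gamma}y$. Invert the two factors in \eqref{e:ode} in this way, treating a factor $D-\gamma$ last. Such a factor occurs for finitely many $j$, and these give the terms $A_kh_k$. For the other $j$, the numbers $|\gamma-\gamma_j^\pm|$ are bounded away from zero. Radial derivatives, computed from the ODE, and derivatives of $e_j$ cost only powers of $1+\ell_j$. By Weyl's law, the remaining series therefore converges with all derivatives and is $O(r^\gamma)$.

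(ii) The $j$-th coefficient of $h$ is $c_j^+r^{\gamma_j^+}+c_j^-r^{\gamma_j^-}$, and no power above $\gamma'$ can occur. For all but finitely many $j$, we thus have $c_j^+=0$ and $\gamma_j^-\leq\gamma$. For these $j$ the $c_j^-$ are Fourier coefficients of $h|_{\Sigma_1}$, so they decay rapidly and the corresponding series is $O(r^\gamma)$.
\end{proof}

\subsection{Calabi-Yau metrics}\label{s:CY}
We will use Theorem \ref{t:B} and Corollary \ref{c:ph}, whose proofs do not depend on this section.

\begin{proof}[Proof of Theorem \ref{t:A}]
Replacing $\mathfrak{k}$ by $\mathfrak{k}/c$, we may assume that $c=1$. Put $V=i^{n^2}\Omega\wedge\bar\Omega$.\smallskip

(1) \emph{The initial metric.} The $(1,0)$-forms of $J$ are the kernel of $\Omega\wedge\cdot\,$. So $J$ is pointwise a smooth function of $\Omega$, defined on the manifold of decomposable complex $n$-covectors with $\Omega\wedge\bar\Omega\neq0$. Applying this on rescaled annuli gives $J-J_0=O(r^\lambda)$, as in \cite[Lemma 2.14]{CH}. Consequently,
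\begin{equation}\label{e:compare}
u=O(r^\gamma)\quad\Longrightarrow\quad\ddb u-\ddbo u=O(r^{\gamma-2+\lambda}).
\end{equation}
Taking $u=r^2$ shows that $M$ is $1$-convex. By Lemma \ref{l:ddbar}, $\omega-\xi=\ddb v$ on the end. For $\psi=\frac12r^2-v$, we get
\begin{equation}\label{e:initial}
\omega[\psi]=\omega_0+O(r^\nu),\qquad f:=\log(V/\omega[\psi]^n)=O(r^\nu).
\end{equation}

(2) \emph{Uniqueness.} If $\omega'$ is a Ricci-flat K\"ahler form with $|\omega'-\omega_0|=O(r^{-\delta})$, then $\log(\omega'^n/V)$ is pluriharmonic and tends to zero, so it vanishes. By Theorem \ref{t:B}, $\mathfrak{k}$ contains at most one such form.\smallskip

(3) \emph{Slow decay.} Suppose that $f=O(r^\tau)$ with $-2\leq\tau\leq\nu$. Solve $\Delta_0u=f$ by Lemma \ref{l:cone}(i) with $\gamma=\tau+2\in[0,2)$. The $h_k$ are pluriharmonic by Corollary \ref{c:ph}. Every term of $\ddbo(A_kh_k)$ therefore contains a derivative of $A_k$, so $\ddbo u=O(r^\tau)$. This is why no rate in $[-2,0)$ has to be excluded.

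The $A_k$ grow at most logarithmically, so $u=O(r^{\gamma-\nu/2})$. By \eqref{e:compare} and \eqref{e:initial},
$$\ddb u=O(r^\tau),\qquad\log\frac{\omega[\psi+u]^n}{\omega[\psi]^n}=\Delta_0u+O(r^{\tau+\nu/2}).$$
Replacing $\psi$ by $\psi+u$ preserves \eqref{e:initial} and lowers $\tau$ by $|\nu|/2$. After finitely many steps, $\tau<-2$.\smallskip

(4) \emph{Solving the equation.} Theorem \ref{t:MA} now applies with some $\beta>2$ if $\nu\geq-2$, with $\beta=-\nu$ if $-2n<\nu<-2$, and with every $\beta\in(2,2n)$ if $\nu\leq-2n$. It gives a K\"ahler form $\omega_1\in\mathfrak{k}$ with $\omega_1^n=V$ and
$$\omega_1=\omega_0+\ddbo u+O(r^\nu),\qquad u=O(r^{2-\beta}).$$
This form is Ricci-flat, and is independent of $\beta$ by (2). The first two cases of \eqref{e:rates} follow.\smallskip

(5) \emph{The leading term if $\nu<-2n$.} Take $\beta=2n-1$. Choose $\epsilon\in(0,1]$ so that no $\gamma_j^+$ lies in $(1,1+\epsilon]$, and put $\sigma=\max\{\nu,-2n-1-\epsilon\}$. Expanding $\omega_1^n=V$ gives $\Delta_0u=O(r^\nu)+O(r^{-2\beta})=O(r^\sigma)$. By Lichnerowicz-Obata, $\gamma_1^+>1$ unless $C=\C^n\setminus0$. Apart from that case, $2-2n$ is thus the only degree in $[\sigma+2,0)$ of a homogeneous harmonic function. The two parts of Lemma \ref{l:cone} give
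\begin{equation}\label{e:expansion}
u=a\,r^{2-2n}+O(r^{\sigma+2})
\end{equation}
for a constant $a$. By \eqref{e:compare}, this is the third case of \eqref{e:rates}.

If $C=\C^n\setminus0$ and $\sigma\leq-2n-1$, then \eqref{e:expansion} could contain an extra sum $\sum A_kh_k$ over a basis of $\mathcal{H}_{1-2n}$. Here the $A_k$ are constant if $\sigma<-2n-1$, and $A_k'=O(r^{-1})$ if $\sigma=-2n-1$. In this situation $\omega_1$ is flat by Bishop-Gromov. Computing its curvature gives $Pu=O(r^{\sigma-2})$, where $Pu=(u_{p\bar qs\bar t})$. A decaying pluriharmonic function on $\C^n\setminus0$ vanishes on every complex line that misses $0$. Applying this twice shows that $P$ is injective on homogeneous functions of negative degree. Hence $a=0$, and then $|A_k|=O(r^{\sigma+2n+1})$. The extra sum is therefore $O(r^{\sigma+2})$, and \eqref{e:expansion} holds again.
\end{proof}

\section{Uniqueness by means of an energy inequality}

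In this section $(C,g_0,J_0)$ is a K\"ahler cone with $n\geq2$ and $\Ric(g_0)\geq0$. Norms and the Hodge star refer to $g_0$ unless marked otherwise.

Curvature enters only through the following known eigenvalue bound, which also underlies the Cheeger-Tian lemma; see \cite[Appendix B]{HS}. We combine it with a dilation identity of Pohozaev type, as in Price \cite{Price}. Bounding the energy of a ball by the energy of its boundary is familiar from gauge theory \cite{Uh}.

\begin{lemma}\label{l:gap}
Every exact $2$-form $\theta$ on $\Sigma_R$ has a primitive $\alpha$ such that
$$4(n-1)\int_{\Sigma_R}|\alpha|^2\leq R^2\int_{\Sigma_R}|\theta|^2.$$
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $\alpha$ be a coclosed primitive. The Bochner formula and the pointwise bound $|d\alpha|^2\leq2|\nabla\alpha|^2$ give
\[
\int|d\alpha|^2=\int|\nabla\alpha|^2+\int\Ric_L(\alpha,\alpha)\geq\frac12\int|d\alpha|^2+(2n-2)\int|\alpha|^2.\qedhere
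\]
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Suppose that $\eta\not\equiv0$. We may assume that $\epsilon<1$.\smallskip

(1) \emph{The energy.} The form
$$\Psi=-\frac2{n!}\sum_{k=2}^n\binom nk\eta^{k-1}\wedge\omega^{n-k}$$
is exact because $\eta$ is. Expanding $(\omega+\eta)^n=\omega^n$ gives
\begin{equation}\label{e:density}
\eta\wedge\Psi=2(\tr_\omega\eta)\,\frac{\omega^n}{n!}.
\end{equation}
By \eqref{e:amgm}, this is nonnegative and vanishes only where $\eta$ does. So $E(R)=\int_{M_R}\eta\wedge\Psi$ is positive for large $R$.

Put $\Xi=-\omega_0^{n-2}/(n-2)!$. By \eqref{e:density}, $\tr_\omega\eta=o(|\eta|)$ as $r\to\infty$. The standard formula $*_\omega\eta=(\tr_\omega\eta)\frac{\omega^{n-1}}{(n-1)!}-\eta\wedge\frac{\omega^{n-2}}{(n-2)!}$ for real $(1,1)$-forms then shows that
\begin{equation}\label{e:star}
\Psi=*\eta+o(|\eta|),\qquad\eta\wedge\Xi=*\eta+o(|\eta|).
\end{equation}
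Write $\eta=\eta_T+dr\wedge\eta_N$ with $\eta_T,\eta_N$ tangential, and set
$$T(R)=R\int_{\Sigma_R}|\eta_T|^2,\qquad N(R)=R\int_{\Sigma_R}|\eta_N|^2.$$
By \eqref{e:star},
\begin{equation}\label{e:one}
RE'=(1+o(1))(T+N).
\end{equation}

(2) \emph{A lower bound for $TN$.} If $\eta=d\zeta$ on $M$, then $E(R)=\int_{\Sigma_R}\zeta\wedge\Psi$. Since $\Psi$ is exact, we may replace $\zeta|_{\Sigma_R}$ by any other primitive of $\eta_T$. We use the one from Lemma \ref{l:gap}. The restriction of $*\eta$ to $\Sigma_R$ has norm $|\eta_N|$, so \eqref{e:star} and the Cauchy-Schwarz inequality give
\begin{equation}\label{e:two}
4(n-1)E^2\leq TN+o\big((T+N)^2\big).
\end{equation}
In particular $E\leq T+N\leq2RE'$ for large $R$, and hence $E\to\infty$.\smallskip

(3) \emph{A formula for $T-N$.} Let $X=r\p_r$. Since $d\Xi=0$ and the Lie derivative of $\omega_0$ along $X$ is $2\omega_0$, we have
\begin{equation}\label{e:poh}
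d(\eta^2\wedge\iota_X\Xi)=(2n-4)\,\eta^2\wedge\Xi.
\end{equation}
By \eqref{e:star}, the restriction to $\Sigma_R$ of
$$\eta^2\wedge\iota_X\Xi=\iota_X(\eta\wedge\eta\wedge\Xi)-2\,\iota_X\eta\wedge\eta\wedge\Xi$$
is $R\big(|\eta|^2-2|\eta_N|^2+o(|\eta|^2)\big)$ times the area form. Also $\eta^2\wedge\Xi=(1+o(1))\,\eta\wedge\Psi$. Integrate \eqref{e:poh} from a fixed large radius to $R$. The inner boundary term is a constant, and $T+N\geq E\to\infty$, so
\begin{equation}\label{e:three}
T-N=(2n-4)E+o(T+N).
\end{equation}

(4) \emph{Conclusion.} Since $(2n-4)^2+16(n-1)=(2n)^2$, it follows from \eqref{e:two} and \eqref{e:three} that
$$(T+N)^2=(T-N)^2+4TN\geq(2nE)^2-o\big((T+N)^2\big).$$
By \eqref{e:one}, $RE'\geq(2n-\epsilon)E$ for large $R$. Thus $E$ grows at least like $R^{2n-\epsilon}$. But $|\eta|=O(r^{-\epsilon})$ implies that $E$ grows at most like $R^{2n-2\epsilon}$, a contradiction.
\end{proof}

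On the cone itself, the same computation recovers \cite[Corollary 3.6]{CH}.

\begin{corollary}\label{c:ph}
If $0\leq\gamma<2$, then every $h\in\mathcal{H}_\gamma$ is pluriharmonic.
\end{corollary}

\begin{proof}
The space $\mathcal{H}_0$ consists of the constants, so let $\gamma>0$. The form $\eta=\ddbo h$ is trace-free and has a homogeneous primitive, so $\Psi:=\eta\wedge\Xi=*\eta$ is exact. By homogeneity,
$$E(R):=\int_{\{0<r\leq R\}}\eta\wedge\Psi=E(1)R^s,\qquad s=2n+2\gamma-4\in(0,2n).$$
Carry out steps (2) and (3) above on $\{\delta\leq r\leq R\}$. The inner boundary terms are constant multiples of $\delta^s$ and disappear as $\delta\to0$. Hence \eqref{e:one}, \eqref{e:two} and \eqref{e:three} hold without error terms, and give $sE=RE'\geq2nE$. Therefore $E=0$.
\end{proof}

\appendix
\section{Potentials near infinity}

The following is \cite[Corollary A.3(ii)]{CH}, where it is attributed to van Coevering \cite{vC1}. The proof there uses local cohomology on the Remmert reduction and the Cohen-Macaulay property of rational singularities. The classical duality argument for Hartogs-type extension is enough.

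\begin{lemma}\label{l:ddbar}
Let $M$ be a $1$-convex K\"ahler manifold of dimension $n>2$ with trivial canonical bundle. Let $\zeta$ be a real $1$-form, defined off a compact set, such that $d\zeta$ has type $(1,1)$. Then $d\zeta=\ddb v$ off a larger compact set, for some smooth real function $v$.
\end{lemma}

\begin{proof}
By (Q2), $H^1(M,\mathcal{O})=0$. By (Q2) and (Q3) with $q=n-2\geq1$, also $H^2_c(M,\mathcal{O})=0$. Use a cutoff to extend $\zeta$ to $M$ without changing it near infinity. Then $\bar\p\zeta^{0,1}$ is $\bar\p$-closed with compact support, so it equals $\bar\p\theta$ for a compactly supported $(0,1)$-form $\theta$. Hence $\zeta^{0,1}-\theta=\bar\p w$ for a function $w$ on $M$. Near infinity $\zeta=\bar\p w+\p\bar w$, and so $d\zeta=\ddb(2\operatorname{Im}w)$.
\end{proof}

\end{document}
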